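\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,eucal}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{context}{Context}
\newtheorem*{standing}{Standing Assumptions}

\newcommand{\cstar}{\hbox{$C^*$}}
\newcommand{\ddual}[1]{#1^{\#\#}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Eigone}{\mathcal{E}^1}
\newcommand{\bbC}{\mathbb{C}}
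\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}
\title[Coordinates and Algebraic Isomorphisms]{Coordinate Systems and
Algebraic Isomorphisms for Triangular Subalgebras of Cartan Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donsig and Pitts associated to a bounded isomorphism between triangular
subalgebras of \cstar-diagonals an algebraic isomorphism $\gamma$ of their
coordinate systems, and asked whether $\gamma$ is continuous. We prove that
every algebra isomorphism between such algebras is bounded and that $\gamma$
is always a homeomorphism, with no separability, nuclearity or regularity
hypothesis. The theorem extends to groupoids with isotropy: it holds for
regular triangular subalgebras with closed support in every separable nuclear
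Cartan pair. For regular algebras, every isomorphism is a diagonal-preserving
isomorphism followed by a weakly inner automorphism. If the twists are trivial
or an Ore condition holds, isomorphic regular algebras are completely
isometrically isomorphic. In general they are not. We give continuum many
isomorphic triangular algebras whose \cstar-envelopes are simple, nuclear and
pairwise not stably isomorphic, which answers a second question of Donsig and
Pitts. Indeed, two stabilized separable \cstar-diagonals are generated by
isomorphic triangular algebras exactly when their groupoids are isomorphic,
whatever the twists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the information that a triangular operator
algebra retains when its norm is forgotten. With the norm, nothing is lost. An
isometric isomorphism between triangular subalgebras of \cstar-diagonals
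extends to a $*$-isomorphism of the \cstar-algebras they generate
\cite{MQS2,DP,Pitts}, and so preserves the coordinates introduced by
Kumjian~\cite{Kumjian}. An algebra isomorphism may move the diagonal, and then
it has no evident action on coordinates. We show that it preserves them
nonetheless, topology included, and we determine how much of the enveloping
\cstar-algebra it preserves.

Our starting point is the work of Donsig and Pitts~\cite{DP}. They defined the
coordinate system $\Eigone(\A)$ of a subalgebra $\A$ of a \cstar-diagonal, and
proved that a bounded isomorphism of triangular subalgebras induces an
algebraic isomorphism $\gamma:\Eigone(\A_1)\to\Eigone(\A_2)$
\cite[Theorem~7.7]{DP}. Without its topology the coordinate system is too weak
an invariant, even for limit algebras \cite[Example~7.13]{DP}. They showed
that $\gamma$ is a homeomorphism when the isomorphism preserves the diagonal,
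or when both algebras are spanned by algebra-preserving normalizers
\cite[Theorems~6.3 and~7.11]{DP}. The second result extends a theorem of
Donsig, Hudson and Katsoulis~\cite{DHK}. They left open whether $\gamma$ is
always continuous, and whether boundedly isomorphic triangular algebras have
isomorphic \cstar-envelopes \cite[Question~9.1]{DP}. The answers are yes and
no, respectively.

Here is the plan of the paper. Our methods tolerate isotropy, so we work with
Renault's Cartan pairs~\cite{Renault}. Section~\ref{S:coord} introduces a
class of triangular subalgebras which we call \textit{admissible}. It contains
every triangular subalgebra of every \cstar-diagonal. It also contains every
regular triangular subalgebra with closed support in a separable nuclear
Cartan pair, and in particular the regular Dirichlet ones.

Section~\ref{S:auto} shows that an algebra isomorphism of admissible algebras
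is bounded, and that it intertwines the conditional expectations. The first
statement adapts the argument given for limit algebras in~\cite{DHK}. The
second is known for \cstar-diagonals \cite[Proposition~7.2]{DP}, but needs a
different proof when there is isotropy, since the algebra may then have more
characters than its diagonal.

The main result, Theorem~\ref{main}, is in Section~\ref{S:main}: every algebra
isomorphism of admissible algebras induces an isomorphism of topological
coordinate systems. For \cstar-diagonals this isomorphism is the map $\gamma$.
At points without isotropy, the isomorphism and its inverse are implemented by
triangular matrices. We take weak limits of both along a convergent net of
points. The product of the two limits commutes with the algebra, so its
diagonal is constant, and this prevents coordinates from escaping to infinity.

In Section~\ref{S:structure} we deduce that an isomorphism of regular
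admissible algebras is a diagonal-preserving isomorphism followed by a weakly
inner automorphism (Corollary~\ref{diagpres}). The factorization in
\cite[Theorem~8.7]{DP}, modelled on that of Arveson and Josephson~\cite{AJ},
passes through an auxiliary third algebra. Ours does not need one.

Section~\ref{S:star} concerns the enveloping \cstar-algebras.
Theorem~\ref{rigid} shows that isomorphic regular admissible algebras are
$*$-extendibly isomorphic if the twists are trivial or if an Ore condition
holds. This classifies a large family of semicrossed products
(Corollary~\ref{semicrossed}); its special case for AF groupoids is the
assertion of \cite[Theorem~4.1]{DPP} withdrawn in the erratum to that paper.
Example~\ref{tori} shows that some hypothesis is needed.
Theorem~\ref{converse} shows that, after stabilization, the groupoid is
exactly the part of a separable \cstar-diagonal that is preserved.

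Our answers to the two questions of Donsig and Pitts are unconditional. Two
further points remain open. We do not know whether Theorem~\ref{main} holds
for all regular triangular subalgebras of Cartan pairs. Also, for an algebra
that is not regular, we obtain the diagonal-preserving isomorphism only on the
closed span of its normalizers.

\section{Coordinates for Subalgebras of Cartan Pairs}\label{S:coord}

In this section we fix notation, define the algebras to be studied, and record
some facts about their second duals.

\begin{context}
Let $G$ be a locally compact Hausdorff \'etale groupoid with compact unit
space $X$, and assume $G$ is effective. Let $L$ be a Fell line bundle over
$G$; its unit circle bundle is a twist. Put $\C=C^*_r(G,L)$ and $\D=C(X)$.
\end{context}

These are exactly the unital Cartan pairs, and $(\C,\D)$ is a \cstar-diagonal
exactly when $G$ is principal. For this and the facts in the next paragraph,
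see \cite{Kumjian,Renault}, and \cite{Raad} for the nonseparable case.

Elements of $\C$ are continuous sections of $L$, with
$\norm{a(g)}\le\norm{a}$, and they multiply by convolution. The faithful
expectation $E:\C\to\D$ is restriction to $X$. The normalizers of $\D$ are the
elements whose open support is a bisection. For $x,y\in X$ put
$G_y=s^{-1}(y)$ and $G^x_y=r^{-1}(x)\cap G_y$. Then $\C$ acts by convolution
on $\ell^2(G_y,L)$, the unit $\delta_y$ of the fibre $L_y$ is a cyclic vector,
and $\norm{a\delta_y}^2=E(a^*a)(y)$. We call $y$ \textit{free} if
$G^y_y=\{y\}$. The set of free points is invariant under $G$.

A norm-closed subalgebra $\A\subseteq\C$ is \textit{triangular} if
$\A\cap\A^*=\D$. It is \textit{regular} if it is the closed span of the
normalizers it contains, and \textit{Dirichlet} if $\A+\A^*$ is dense in $\C$.
Its \textit{support} is the open set
\[ P=\{g\in G: a(g)\ne0\text{ for some }a\in\A\}. \]

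\begin{defn}\label{admissible}
A triangular subalgebra $\A$ with support $P$ is \textit{admissible} if
\begin{enumerate}
\item[(A1)] $C_c(P,L)\subseteq\A$;
\item[(A2)] the groups $G^x_x$ are amenable, and the free points contain a
dense $G_\delta$ subset of $X$;
\item[(A3)] every element of $\overline{P}\setminus P$ has free source.
\end{enumerate}
\end{defn}

Condition (A1) implies that $PP\subseteq P$. It also gives
$P\cap P^{-1}=X$, because $C_c(P\cap P^{-1},L)\subseteq\A\cap\A^*$. Hence
$\epsilon_x(a):=a(x)$ is a character of $\A$ for each $x\in X$. We write
$\A^{\reg}$ for the closure of $C_c(P,L)$, which is the closed span of the
normalizers in $\A$. Note that $\A^*$ is admissible whenever $\A$ is.

\begin{proposition}\label{examples}
A triangular subalgebra $\A$ is admissible in each of the following cases.
\begin{enumerate}
\item $(\C,\D)$ is a \cstar-diagonal.
\item $\C$ is separable and nuclear, $\A$ is regular, and either $P$ is closed
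or $\A$ is Dirichlet.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases, each $g\in P$ lies in the open support of a normalizer
belonging to $\A$. This is clear if $\A$ is regular. In case (1), choose
$a\in\A$ and a normalizer $v\in\C$, both nonzero at $g$. Then $vE(v^*a)$ is a
normalizer which is nonzero at $g$, and it lies in $\A$ by
\cite[Proposition~3.8]{DP}. If a normalizer $w$ has open support $B$, then
$C_c(B,L)\subseteq w\D$. A partition of unity now gives (A1).

In case (1) every point is free, so (A2) and (A3) hold. In case (2), $G$ is
amenable~\cite{Takeishi}, hence so are its isotropy groups. As $G$ is second
countable and effective, the points which are not free lie in a countable
union of nowhere dense sets. This gives (A2), and (A3) is trivial if $P$ is
closed. If $\A$ is Dirichlet then $G=P\cup P^{-1}$, so the complement of $P$
is the open set $P^{-1}\setminus X$.
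\end{proof}

For the rest of this section, $\A$ is admissible. A unit vector $\ell\in L_g$
with $g\in P$ determines the functional $\phi_\ell(a)=\ip{a(g),\ell}$ on $\A$.
For a \cstar-diagonal, the map $\ell\mapsto\phi_\ell$ identifies the unit
circle bundle of $L|_P$, with its topology and product, with the coordinate
system $\Eigone(\A)$ \cite[Theorems~4.10 and~4.14, Remark~4.17]{DP}. We adopt
this description in general.

\begin{defn}
The \textit{coordinate system} of $\A$ is the unit circle bundle of $L|_P$. An
\textit{isomorphism of coordinate systems} is a $\bbT$-equivariant isomorphism
of topological semigroupoids.
\end{defn}

As in \cite{DP}, we write $\#$ for Banach space duals. We regard $\ddual{\A}$
as a weak-$*$ closed subalgebra of $\ddual{\C}$. The maps $a\mapsto a(g)$ and
the representations on the spaces $\ell^2(G_y,L)$ extend normally to
$\ddual{\C}$. So each $b\in\ddual{\C}$ has \textit{coefficients}
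$b(g)\in L_g$, and it acts on $\ell^2(G_y,L)$ by convolution with them.
Coefficients of products are given by convolution, and the coefficients of
elements of $\ddual{\A}$ vanish off $P$. Put
\[ P_y=P\cap G_y\qquad\text{and}\qquad
\H_y=\ell^2(P_y,L)=\overline{\A\delta_y}. \]

For $x\in X$, let $p_x\in\ddual{\D}$ be the infimum of the elements $d\in\D$
with $0\le d\le1$ and $d(x)=1$. It acts on $\ell^2(G_y,L)$ as the projection
onto $\ell^2(G^x_y,L)$. If $v\in C_c(B,L)$ for an open bisection $B$
containing $g$, then $vp_{s(g)}=p_{r(g)}v$, and this element depends only on
$v(g)$. We identify it with $v(g)$. In this way each fibre $L_g$ becomes a
subspace of $\ddual{\C}$, compatibly with norms, products and adjoints. We
have $L_g\subseteq\ddual{\A}$ for $g\in P$, and
$p_xap_y=\sum_{g\in G^x_y}a(g)$ for $a\in C_c(G,L)$.

The last part of the next lemma is Kaplansky's trace argument for idempotents
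in group algebras.

\begin{lemma}\label{isotropy}
Let $x\in X$ and $\Gamma=G^x_x$.
\begin{enumerate}
\item For $a\in\C$, the element $p_xap_x$ lies in the norm-closed span of
$\{a(g):g\in\Gamma\}$.
\item If $x$ is free, then $p_xbp_x=b(x)p_x$ for $b\in\ddual{\C}$, and
$b\mapsto b\delta_x$ is an isometry of $\ddual{\A}p_x$ onto $\H_x$.
\item If $e\in\ell^2(\Gamma,L)$ satisfies $e*e=e$ and $e(x)=1$, then
$e=\delta_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma$ is amenable, its full and reduced twisted group
\cstar-algebras agree, and there is a net of finitely supported multipliers on
$C^*_r(\Gamma,L)$ converging to the identity pointwise in norm
\cite{ZM,BC}. The inclusions $L_g\subseteq p_x\ddual{\C}p_x$, $g\in\Gamma$,
therefore extend to a $*$-homomorphism $\kappa$ on $C^*_r(\Gamma,L)$. The map
$a\mapsto a|_\Gamma$ from $\C$ to $C^*_r(\Gamma,L)$ is contractive, being
compression to $\ell^2(\Gamma,L)$. The identity $\kappa(a|_\Gamma)=p_xap_x$
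holds on $C_c(G,L)$ and hence on $\C$. Applying the multipliers gives (1).

If $x$ is free, then $p_xbp_x=b(x)p_x$ for $b\in\C$ by (1), and for
$b\in\ddual{\C}$ by weak-$*$ density. Thus
$\norm{bp_x}^2=(b^*b)(x)=\norm{b\delta_x}^2$. The image of $\ddual{\A}p_x$ is
closed, lies in $\H_x$ and contains $\A\delta_x$. This proves (2).

For (3), identify $\ell^2(\Gamma,L)$ with $L^2(N,\tau)$, where $N$ is the
twisted group von Neumann algebra and $\tau$ its canonical trace. Convolution
computes the Fourier coefficients of products of $L^2$ operators. So $f=1-e$
is an idempotent affiliated with $N$, and $\tau(f)=0$. Its range projection
$p$ satisfies $pf=f$ and $fp=p$. Hence
$\tau(p)=\tau(fp)=\tau(pf)=0$, and $f=0$.
\end{proof}

\section{Automatic Continuity and the Expectation}\label{S:auto}

\begin{standing}
From here to the end of Section~\ref{S:structure}, for $k=1,2$, $\A_k$ is an
admissible triangular subalgebra of $\C_k=C^*_r(G_k,L_k)$ with support $P_k$,
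and $Y_k\subseteq X_k$ is the set of free points. The map
$\theta:\A_1\to\A_2$ is an isomorphism of complex algebras.
\end{standing}

The proof of our first result follows that of \cite[Theorem~1.4]{DHK}. That
paper also reports an earlier announcement by Qiu, with an incomplete proof,
of a similar statement for groupoid \cstar-algebras.

\begin{theorem}\label{bounded}
The isomorphism $\theta$ is bounded.
\end{theorem}

\begin{proof}
Let $\mathfrak S$ be the set of limits of convergent sequences $\theta(a_n)$
with $a_n\to0$. By the closed graph theorem it suffices to show that
$\mathfrak S=0$. Sinclair's stability lemma (see \cite[Lemma~1.1]{DHK}) says
that for any sequence $(d_n)$ in $\A_2$, the spaces
$\overline{d_1\cdots d_n\mathfrak S}$ are eventually constant. Suppose
$0\ne b\in\mathfrak S$, and choose a nonempty open bisection $B$ on which $b$
does not vanish.

If $B$ is infinite, choose $g_n\in B$ so that the points $r(g_n)$ have
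pairwise disjoint neighborhoods. Take $d_n\in\D_2$ which is $0$ at $r(g_n)$
and $1$ at $r(g_m)$ for $m\ne n$. Then $d_1\cdots d_nb$ is nonzero at
$g_{n+1}$, while every element of $\overline{d_1\cdots d_{n+1}\mathfrak S}$
vanishes there. This contradicts the stability lemma.

If $B$ is finite, take $g\in B$. The points $x=r(g)$ and $y=s(g)$ are
isolated, and therefore free. So $p_x,p_y\in\D_2$ and $p_x\A_2p_y$ is
one-dimensional. Hence $\theta$ is continuous on
$\theta^{-1}(p_x)\A_1\theta^{-1}(p_y)$, and so $a\mapsto p_x\theta(a)p_y$ is
continuous on $\A_1$. This gives $p_xbp_y=0$, contrary to $b(g)\neq0$.
\end{proof}

We next show that $\theta$ preserves the characters $\epsilon_x$. At a point
with isotropy there may be other characters, such as the analytic disc over a
fixed point in a semicrossed product. Power-bounded elements do not see them,
in the following sense.

\begin{lemma}\label{powerbounded}
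Let $\A$ be admissible, and let $\chi$ be a character of $\A$ which agrees
with $\epsilon_x$ on $\D$. If $u\in\A$ satisfies
$\sup_{n\ge1}\norm{u^n}<\infty$ and $|\epsilon_x(u)|=1$, then
$\chi(u)=\epsilon_x(u)$.
\end{lemma}

\begin{proof}
We may assume $\epsilon_x(u)=1$. Extend $\chi$ to a weak-$*$ continuous
character of $\ddual{\A}$, and let
\[ F=\{g\in P:\chi(L_g)\ne0\}. \]
Since $\chi(p_x)=1$, we have $x\in F\subseteq G^x_x$ and
$\chi(a)=\chi(p_xap_x)$. By Lemma~\ref{isotropy}(1), $\chi$ annihilates every
$a\in\A$ that vanishes on $F$.

For composable $g,h\in P$ we have $L_{gh}=L_gL_h$. So $gh\in F$ if and only if
both $g$ and $h$ are in $F$. Consequently the contraction
$\rho:\A\to\ell^2(G^x_x,L)$, $\rho(a)=1_Fa$, satisfies
$\rho(ab)=\rho(a)*\rho(b)$.

Put $b_n=\frac1n\sum_{j=0}^{n-1}u^j$, and let $e$ be a weak cluster point of
the bounded sequence $\rho(b_n)$. Then $e(x)=1$. Each coefficient of the
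convolution of two $\ell^2$ sections is weakly continuous in either variable.
Since $\norm{u^jb_n-b_n}\to0$ for each $j$, we get $\rho(u^j)*e=e$. Hence
$\rho(b_n)*e=e$ for all $n$, and so $e*e=e$. By Lemma~\ref{isotropy}(3),
$e=\delta_x$, and therefore $\rho(u)=\rho(u)*e=\delta_x$. Thus $u-1$ vanishes
on $F$, and $\chi(u)=1$.
\end{proof}

\begin{proposition}\label{alpha}
There is a $*$-isomorphism $\alpha:\D_1\to\D_2$ such that
$E_2\circ\theta=\alpha\circ E_1$ on $\A_1$.
\end{proposition}

\begin{proof}
Let $x\in Y_1$. The character $\chi=\epsilon_x\circ\theta^{-1}$ agrees on
$\D_2$ with $\epsilon_y$ for some $y\in X_2$. If $d\in\D_1$ is unitary, then
Lemma~\ref{powerbounded} applies to $\theta(d)$ and gives
$\epsilon_y(\theta(d))=d(x)$. So $\epsilon_y\circ\theta$ is a character of
$\A_1$ which agrees with $\epsilon_x$ on $\D_1$. Its extension to
$\ddual{\A_1}$ takes the value $1$ at $p_x$, so Lemma~\ref{isotropy}(2) gives
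$\epsilon_y\circ\theta=\epsilon_x$.

The map $x\mapsto\epsilon_x$ embeds $X_k$ as a compact set of characters of
$\A_k$. As $Y_1$ is dense, we obtain
$\{\epsilon_x:x\in X_1\}\subseteq\{\epsilon_y\circ\theta:y\in X_2\}$. By
symmetry the two sets are equal. The resulting homeomorphism between $X_1$ and
$X_2$ induces $\alpha$.
\end{proof}

From now on we use $\alpha$ to identify $X_1=X_2=X$ and $\D_1=\D_2=\D$. We
also write $\theta$ for the weak-$*$ continuous isomorphism
$\ddual{\theta}:\ddual{\A_1}\to\ddual{\A_2}$. Then
\begin{equation}\label{diag}
\theta(b)(x)=b(x)\qquad(b\in\ddual{\A_1},\ x\in X).
\end{equation}

\begin{lemma}\label{corner}
If $y\in Y_1\cup Y_2$, then $p_y\ddual{\A_k}p_y=\bbC p_y$ for both $k=1$ and
$k=2$. For $q=\theta(p_y)$ and for $q=\theta^{-1}(p_y)$, we have
\begin{equation}\label{pqp}
p_yqp_y=p_y\qquad\text{and}\qquad qp_yq=q.
\end{equation}
\end{lemma}

\begin{proof}
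By symmetry assume $y\in Y_2$. Lemma~\ref{isotropy}(2) gives the first
assertion for $k=2$. Put $q=\theta^{-1}(p_y)$ and $e=p_yqp_y$. For
$b\in\ddual{\A_1}$, equation \eqref{diag} gives $qbq=b(y)q$, and hence
$ebe=b(y)e$. In particular $e$ is an idempotent, and $e(y)=1$. Its
coefficients are supported on $\Gamma=(G_1)^y_y$, so they are those of $p_y$
by Lemma~\ref{isotropy}(3). For $a\in\A_1$, comparing coefficients in
$eae=a(y)e$ shows that $a$ vanishes on $\Gamma\setminus\{y\}$. By
Lemma~\ref{isotropy}(1), $p_yap_y\in\bbC p_y$, and weak-$*$ density gives the
assertion for $k=1$.

The first identity in \eqref{pqp} now follows from \eqref{diag}, for both
choices of $q$. Applying $\theta$ or $\theta^{-1}$ to it gives the second.
\end{proof}

\section{Invariance under Algebraic Isomorphisms}\label{S:main}

We now prove the main theorem. Let $Y=Y_1\cap Y_2$. This set is dense by (A2)
and Baire's theorem, and it is all of $X$ for \cstar-diagonals. We first
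construct the map of coordinates over $Y$; this step is a version of
\cite[Theorem~7.7]{DP}. We then show that the map has a limit at every point.

If $W$ is a bounded operator between spaces of square-summable sections, we
write $W(h,g)$ for its matrix entry, that is, the map $\ell\mapsto(W\ell)(h)$
from the fibre over $g$ to the fibre over $h$.

For $y\in Y$, identify $\H_{k,y}$ with $\ddual{\A_k}p_y$. Define
$U_y:\H_{1,y}\to\H_{2,y}$ and $V_y:\H_{2,y}\to\H_{1,y}$ by
\[ U_y\xi=\theta(\xi)p_y\qquad\text{and}\qquad
V_y\eta=\theta^{-1}(\eta)p_y. \]
Then $\norm{U_y}\le\norm{\theta}$, $\norm{V_y}\le\norm{\theta^{-1}}$, and
$U_yb=\theta(b)U_y$ for $b\in\ddual{\A_1}$. By \eqref{pqp}, $V_y=U_y^{-1}$.

\begin{lemma}\label{order}
Let $x,y\in X$, with at least one of them in $Y$. Then $P_1$ contains an
element with range $x$ and source $y$ if and only if $P_2$ does. In that case
both $x$ and $y$ are in $Y$, and the two elements are unique.
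\end{lemma}

\begin{proof}
Suppose $y\in Y$ and $P_1$ contains such an element. Then $p_x$ has rank one
on $\H_{1,y}$. So $\theta(p_x)$ acts on $\H_{2,y}$ as a rank-one idempotent,
which has trace $1$. By \eqref{diag}, its diagonal entry at $h$ is $1$ if
$r(h)=x$ and $0$ otherwise. Hence $r(h)=x$ for some $h\in P_{2,y}$. The
converse is symmetric. If $x\in Y$, apply this to the isomorphism
$a\mapsto\theta(a^*)^*$ of $\A_1^*$ onto $\A_2^*$. The last sentence holds
because $Y_k$ is $G_k$-invariant and consists of free points.
\end{proof}

For $x,y\in Y$, write $x\preceq y$ when these elements exist. This is a
partial order on $Y$. If $g\in P_1$ and $h\in P_2$ both have range $x$ and
source $y\in Y$, define $\beta:L_{1,g}\to L_{2,h}$ by
\begin{equation}\label{betadef}
\beta(\ell)=p_x\theta(\ell)p_y=U_y(h,g)\ell .
\end{equation}

\begin{proposition}\label{overY}
Over $Y$, the map $\beta$ is multiplicative and bijective, and its inverse is
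the map defined in the same way by $\theta^{-1}$. Moreover, for $y\in Y$,
$g\in P_{1,y}$ and $h\in P_{2,y}$,
\[ U_y(h,g)\ne0\ \Longrightarrow\ r(h)\preceq r(g),\qquad
V_y(g,h)\ne0\ \Longrightarrow\ r(g)\preceq r(h). \]
\end{proposition}

\begin{proof}
Everything follows from \eqref{pqp}. Let $\ell=p_x\ell p_y$ and $m=p_ymp_w$ be
vectors in fibres over $P_1$, with $x,y,w\in Y$. Then
\[ \beta(\ell)\beta(m)
=p_x\theta(\ell)\,\theta(p_y)p_y\theta(p_y)\,\theta(m)p_w=\beta(\ell m), \]
and
\[ p_x\theta^{-1}(\beta(\ell))p_y
=p_x\theta^{-1}(p_x)p_x\,\ell\,p_y\theta^{-1}(p_y)p_y=\ell . \]
With the symmetric identity, this proves the first sentence. Next,
\[ U_y\ell=\theta(p_x)p_x\theta(p_x)\,\theta(\ell)p_y
=\theta(p_x)\beta(\ell). \]
The coefficients of $\theta(p_x)$ vanish off $P_2$, which gives the first
implication. The second is symmetric.
\end{proof}

Now fix any $y\in X$ and a universal net $(y_i)$ in $Y$ converging to $y$. For
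$g\in G_{k,y}$, choose an open bisection containing $g$, and let $g_i$ be its
element with source $y_i$. This is defined for large $i$, and $g_i\to g$. Two
choices of bisection give the same $g_i$ eventually. If $g\in P_k$, then
$g_i\in P_k$ eventually. The next construction is in the spirit of the limit
operators used in the study of band-dominated operators.

\begin{lemma}\label{limits}
There are bounded operators $U:\H_{1,y}\to\H_{2,y}$ and
$V:\H_{2,y}\to\H_{1,y}$ with the following properties.
\begin{enumerate}
\item $Ua=\theta(a)U$ and $V\theta(a)=aV$ for $a\in\A_1$.
\item If $g\in P_{1,y}$, $h\in P_{2,y}$, and $\ell_i\in L_{1,g_i}$ converges
to $\ell\in L_{1,g}$, then $U_{y_i}(h_i,g_i)\ell_i\to U(h,g)\ell$. The
corresponding statement holds for $V$.
\item If $y\in Y_2$, then $U\delta_y=\theta(p_y)\delta_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\C_k$ we have $\norm{a\delta_{y_i}}\to\norm{a\delta_y}$, because
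$E_k(a^*a)$ is continuous. So the formula
\[ \ip{Ua\delta_y,b\delta_y}
=\lim_i\ip{U_{y_i}a\delta_{y_i},b\delta_{y_i}}
\qquad(a\in\A_1,\ b\in\C_2) \]
defines an operator $U:\H_{1,y}\to\ell^2(G_{2,y},L_2)$ of norm at most
$\norm{\theta}$. For $a'\in\A_1$,
\[ \ip{U_{y_i}a'a\delta_{y_i},b\delta_{y_i}}
=\ip{U_{y_i}a\delta_{y_i},\theta(a')^*b\delta_{y_i}}, \]
and (1) follows. Taking $a$ and $b$ supported in bisections around $g$ and $h$
gives (2), in fact for all $h\in G_{2,y}$.

It remains to prove (3) and to show that $U$ takes values in $\H_{2,y}$. If
$U(h,g)\ne0$, then $h_i\in P_2$ eventually, so $h\in\overline{P_2}$. When
$y\notin Y_2$, condition (A3) gives $h\in P_2$, as required.

Suppose $y\in Y_2$, and put $\xi=U\delta_y$ and $q=\theta(p_y)$. By (1),
$\theta(d)\xi=d(y)\xi$ for $d\in\D$. Letting $d$ decrease to $p_y$ gives
$q\xi=\xi$. By (2) and \eqref{diag}, $\xi(y)=1$, so $p_y\xi=\delta_y$ because
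$y\in Y_2$. Now \eqref{pqp} gives
\[ \xi=qp_yq\xi=qp_y\xi=q\delta_y\in\H_{2,y}. \]
As $\delta_y$ is cyclic, the range of $U$ lies in $\H_{2,y}$. The construction
of $V$ is symmetric.
\end{proof}

Part (2) and Proposition~\ref{overY} show that $U(y,y)=V(y,y)=1$, and that
\begin{equation}\label{tri}
\begin{aligned}
U(h,g)\ne0&\ \Longrightarrow\ r(h_i)\preceq r(g_i)\text{ eventually},\\
V(g,h)\ne0&\ \Longrightarrow\ r(g_i)\preceq r(h_i)\text{ eventually}.
\end{aligned}
\end{equation}
We do not yet know that $U$ and $V$ are inverse to each other. The following
observation serves as a substitute. If a bounded operator $W$ on $\H_{k,y}$
commutes with $\A_k$, then its diagonal is constant:
\begin{equation}\label{constant}
W(g,g)=W(y,y)\qquad(g\in P_{k,y}).
\end{equation}
Indeed, given $\ell\in L_{k,g}$, choose $v\in\A_k$ supported in a bisection
around $g$ with $v(g)=\ell$. Then $v\delta_y=\ell$ and $(v\xi)(g)=\xi(y)\ell$
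for every $\xi$. So $(W\ell)(g)=(vW\delta_y)(g)=W(y,y)\ell$.

\begin{lemma}\label{matching}
There is a bijection $\varphi:P_{1,y}\to P_{2,y}$ such that $\varphi(g)$ is
the only $h\in P_{2,y}$ for which $r(h_i)=r(g_i)$ eventually. It satisfies
\begin{equation}\label{VU}
V(g,h)U(h,g)=\begin{cases}1&\text{if }h=\varphi(g),\\
0&\text{otherwise.}\end{cases}
\end{equation}
If $\ell_i\in L_{1,g_i}$ converges to $\ell\in L_{1,g}$, then
$\beta(\ell_i)\to U(\varphi(g),g)\ell$.
\end{lemma}

\begin{proof}
Given $g$, at most one $h$ has $r(h_i)=r(g_i)$ eventually. This is because
$h_i$ is determined by its range, as $y_i$ is free, and $h=\lim h_i$. By
\eqref{tri} and antisymmetry, only such an $h$ can contribute to
\[ (VU)(g,g)=\sum_{h\in P_{2,y}}V(g,h)U(h,g). \]
For $g=y$ the sum is $V(y,y)U(y,y)=1$. Since $VU$ commutes with $\A_1$,
equation \eqref{constant} shows that the sum is $1$ for every $g$. So the
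required $h$ exists, and \eqref{VU} holds. The same argument applied to $UV$
produces the inverse of $\varphi$. Finally, for $h=\varphi(g)$ we have
$\beta(\ell_i)=U_{y_i}(h_i,g_i)\ell_i$ eventually, so the last assertion
follows from Lemma~\ref{limits}(2).
\end{proof}

\begin{lemma}\label{independent}
Neither $\varphi$ nor the entries $U(\varphi(g),g)$ depend on the universal
net converging to $y$.
\end{lemma}

\begin{proof}
Suppose first that $y\in Y_2$. Parts (1) and (3) of Lemma~\ref{limits}
determine $U$. By Lemma~\ref{corner}, $y$ is the only element of $P_{1,y}$
with range $y$. As $VU$ commutes with $\D$, it follows that
$VU\delta_y=(VU)(y,y)\delta_y=\delta_y$. Hence $VU=I$, and likewise $UV=I$.
Thus $V$ is also determined, and so is $\varphi$, by \eqref{VU}.

Now suppose $y\notin Y_2$. Define a partial order on $P_{2,y}$ by $h\le h'$ if
$hh'^{-1}\in P_2$. If $r(h_i)\preceq r(h'_i)$ eventually, then
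$hh'^{-1}\in\overline{P_2}$. The source of this element is in the orbit of
$y$, so it is not free, and (A3) gives $h\le h'$. Let $U'$, $V'$ and
$\varphi'$ come from a second universal net. By \eqref{tri} and the definition
of $\varphi$ and $\varphi'$,
\[ U(h,g)\ne0\ \Longrightarrow\ h\le\varphi(g),\qquad
V'(g,h)\ne0\ \Longrightarrow\ \varphi'(g)\le h. \]
Therefore
\[ (V'U)(g,g)=\sum_{\varphi'(g)\le h\le\varphi(g)}V'(g,h)U(h,g). \]
This equals $1$ for $g=y$, since $\varphi(y)=\varphi'(y)=y$. By
\eqref{constant} it equals $1$ for every $g$. So the sum is not empty, and
$\varphi'(g)\le\varphi(g)$. Exchanging the two nets gives $\varphi'=\varphi$.
The sum then reads $V'(g,\varphi(g))U(\varphi(g),g)=1$. Comparing with
\eqref{VU} for the second net, we get $U(\varphi(g),g)=U'(\varphi(g),g)$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $\theta:\A_1\to\A_2$ be an algebra isomorphism of admissible triangular
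algebras. The map $\beta$ of \eqref{betadef} extends uniquely to a
homeomorphism $\beta:L_1|_{P_1}\to L_2|_{P_2}$. This extension is
multiplicative and linear on fibres. It covers an isomorphism
$\varphi:P_1\to P_2$ of topological semigroupoids which preserves ranges and
sources. The function $c(g)=\norm{\beta|_{L_{1,g}}}$ is a continuous cocycle
on $P_1$ with $\norm{\theta^{-1}}^{-1}\le c\le\norm{\theta}$, and
\[ \gamma(\ell)=\frac{\beta(\ell)}{\norm{\beta(\ell)}} \]
is an isomorphism of coordinate systems.

For triangular subalgebras of \cstar-diagonals, $\gamma$ is the map of
\cite[Theorem~7.7]{DP}. In particular, that map is always a homeomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{independent}, letting $y$ vary defines a bijection
$\varphi:P_1\to P_2$. It preserves sources, and it preserves ranges because
$r(\varphi(g)_i)=r(g_i)$ eventually. For $\ell\in L_{1,g}$ put
$\overline\beta(\ell)=U(\varphi(g),g)\ell$. This is linear on each fibre.

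Let $(\ell_j)$ be a net in $L_1|_{P_1}$, with sources in $Y$, which converges
to $\ell$. Every subnet has a universal subnet, and along it
$\beta(\ell_j)\to\overline\beta(\ell)$ by Lemma~\ref{matching}. So the whole
net $\beta(\ell_j)$ converges to $\overline\beta(\ell)$. Constant nets show
that $\overline\beta$ extends $\beta$. A map from a dense subset into a
regular space which has a limit at every point extends continuously by those
limits \cite[Chapter~I, \S8.5]{Bourbaki}. The vectors with source in $Y$ are
dense, so $\overline\beta$ is continuous. We now write $\beta$ for it.

The same construction for $\theta^{-1}$ gives a continuous map which is
inverse to $\beta$ over $Y$, by Proposition~\ref{overY}, and hence everywhere.
Restricting to the zero sections shows that $\varphi$ is a homeomorphism. By
Lemma~\ref{order}, every composable pair in $P_1$ is a limit of composable
pairs over $Y$. So $\beta$ and $\varphi$ are multiplicative, and $c$ is a
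cocycle. Local unit sections show that $c$ is continuous. The bounds on $c$
hold over $Y$ by \eqref{betadef} and Proposition~\ref{overY}, and hence
everywhere. The assertion about $\gamma$ follows.

For \cstar-diagonals we have $Y=X$, and the partial isometry $v_\phi$ which
\cite[Definition~5.1]{DP} attaches to $\phi=\phi_\ell$ is $\ell$ itself. The
proof of \cite[Theorem~7.7]{DP} shows that the partial isometry attached to
the image of $\phi$ is a positive multiple of
$p_{r(\phi)}\theta(v_\phi)p_{s(\phi)}=\beta(\ell)$. So the two maps agree.
\end{proof}

\begin{corollary}\label{groupoid}
If $\A_k$ generates $\C_k$ as a \cstar-algebra for $k=1,2$, then $\varphi$
extends to an isomorphism of topological groupoids $G_1\to G_2$.
\end{corollary}

\begin{proof}
Every element of $C^*(\A_k)$ vanishes off the subgroupoid generated by $P_k$,
so $P_k$ generates $G_k$. Being effective, $G_k$ is canonically an open
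subgroupoid of the groupoid of germs of partial homeomorphisms of $X$
\cite[Section~3]{Renault}. Since $\varphi$ is a homeomorphism preserving
ranges and sources, $g$ and $\varphi(g)$ define the same germ. Thus $P_1$ and
$P_2$ are the same set of germs, and they generate the same groupoid.
\end{proof}

\section{Structure of Algebraic Isomorphisms}\label{S:structure}

By Theorem~\ref{main}, the formula
\[ \theta_0(a)(\varphi(g))=\beta(a(g)) \]
defines an algebra isomorphism $\theta_0:C_c(P_1,L_1)\to C_c(P_2,L_2)$. Its
restriction to $\D_1$ is $\alpha$, since $\beta(p_y)=p_y$ for $y\in Y$. In
this section we show that $\theta_0$ is bounded and is similar to $\theta$.
The operators $S$ and $T$ below are versions of the averages in
\cite[Definition~7.4 and Theorem~8.4]{DP}.

Let $z=\sum_{y\in Y}p_y\in\ddual{\D}$. If $y\in Y$ and $a$ belongs to $\A_k$
or $\A_k^*$, then $zap_y=ap_y$ by Lemmas~\ref{isotropy}(2) and~\ref{order}.
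Hence $z$ commutes with $\A_k$, and so it is central in $\ddual{\A_k}$. If
$b\in C^*(\A_k)$ and $bz=0$, then $E_k(b^*b)$ vanishes on $Y$, so $b=0$. Thus
$b\mapsto bz$ is a faithful representation of $C^*(\A_k)$, in which the
weak-$*$ closure of $\A_k$ is $\ddual{\A_k}z$.

\begin{theorem}\label{factor}
The map $\theta_0$ extends to a diagonal-preserving isomorphism of
$\A_1^{\reg}$ onto $\A_2^{\reg}$, with
$\norm{\theta_0}\le\norm{\theta}$ and
$\norm{\theta_0^{-1}}\le\norm{\theta^{-1}}$. There are
$S,T\in\ddual{\A_2}z$ of norm at most $\norm{\theta}$ such that $ST=TS=z$ and
\[ \theta(a)z=S\theta_0(a)T\qquad(a\in\A_1^{\reg}). \]
\end{theorem}

\begin{proof}
For a finite set $F\subseteq Y$, put
\[ p_F=\sum_{y\in F}p_y,\qquad S_F=\sum_{y\in F}\theta(p_y)p_y,\qquad
T_F=\sum_{y\in F}p_y\theta(p_y). \]
Let $u$ and $w$ range independently over the elements $\sum_{y\in F}\pm p_y$.
Then $S_F$, $T_F$ and $T_F\theta(a)S_F$ are the averages of $\theta(u)u$,
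$u\theta(u)$ and $u\theta(uaw)w$, respectively. So $S_F$ and $T_F$ have norm
at most $\norm\theta$, and
$\norm{T_F\theta(a)S_F}\le\norm{\theta}\norm{a}$.

Let $S$ and $T$ be weak-$*$ cluster points of $(S_F)$ and $(T_F)$. Then
$S=Sz$, $T=zT$, $Sp_F=S_F$ and $p_FT=T_F$. As $p_F$ increases to $z$, we get
$\norm{T\theta(a)S}\le\norm{\theta}\norm{a}$. For $a\in C_c(P_1,L_1)$ and
$x,y\in Y$,
\[ p_xT\theta(a)Sp_y=p_x\theta(p_xap_y)p_y=p_x\theta_0(a)p_y. \]
Hence
\begin{equation}\label{TS}
T\theta(a)S=\theta_0(a)z.
\end{equation}
This gives $\norm{\theta_0}\le\norm{\theta}$, and the bound for the inverse is
symmetric. So $\theta_0$ extends as stated, and \eqref{TS} holds on
$\A_1^{\reg}$. Taking $a=1$ gives $TS=z$.

By \eqref{pqp}, $Sp_FT=\theta(p_F)$, so $ST=\theta(z)$. For $y\in Y$, the
idempotent $q=\theta(p_y)$ satisfies $q=qp_yq$. Since $z$ is central,
$zq=q$. Summing over $y$ gives $z\theta(z)=\theta(z)$. Symmetrically,
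$z\theta^{-1}(z)=\theta^{-1}(z)$, that is, $\theta(z)z=z$. Therefore
$ST=\theta(z)=z$, and \eqref{TS} yields the stated formula.
\end{proof}

\begin{corollary}\label{diagpres}
If $\A_1$ and $\A_2$ are regular, then $\theta=\Ad S\circ\theta_0$. Here
$\theta_0:\A_1\to\A_2$ is a bounded isomorphism with $\theta_0(\D_1)=\D_2$,
and $\Ad S$ is an automorphism of $\A_2$ implemented by an invertible element
of its weak-$*$ closure $\ddual{\A_2}z$. In particular, regular admissible
algebras are isomorphic if and only if there is a bounded diagonal-preserving
isomorphism between them.
\end{corollary}

\begin{proof}
By Theorem~\ref{factor}, $S$ implements the automorphism
$\theta\circ\theta_0^{-1}$ of $\A_2$.
\end{proof}

\begin{remark}
In a separable nuclear \cstar-diagonal every triangular subalgebra is regular,
by the Spectral Theorem for Bimodules \cite[Theorem~4.1]{MQS1}. There,
Corollary~\ref{diagpres} applies to all triangular subalgebras.
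\end{remark}

\section{Algebraic Isomorphism and the Enveloping \cstar-Algebra}
\label{S:star}

Corollary~\ref{groupoid} identifies the groupoids, while Theorem~\ref{main}
identifies the twists only over the supports. We first give two conditions
under which this suffices. We then show that in general it imposes no relation
at all between the twists.

\begin{theorem}\label{rigid}
For $k=1,2$, let $\A_k$ be a regular admissible triangular algebra which
generates $\C_k$, and let $\theta:\A_1\to\A_2$ be an algebra isomorphism.
Suppose that either
\begin{enumerate}
\item both twists are trivial, or
\item $G_1=P_1P_1^{-1}$, as is the case when $\A_1$ is Dirichlet.
\end{enumerate}
Then $\alpha$ extends to a $*$-isomorphism $\tau:\C_1\to\C_2$ with
$\tau(\A_1)=\A_2$. Moreover,
\[ \theta=\Ad S\circ\tau\circ\mu, \]
where $\Ad S$ is as in Corollary~\ref{diagpres}, and $\mu$ is an automorphism
of $\A_1$ given by multiplication by a continuous cocycle
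$P_1\to\bbC\setminus\{0\}$.
\end{theorem}

\begin{proof}
It suffices to find an isomorphism of twists covering $\varphi:G_1\to G_2$.
Such an isomorphism induces $\tau$, which carries $C_c(P_1,L_1)$ onto
$C_c(P_2,L_2)$. Then $\mu=\tau^{-1}\circ\theta_0$ comes from a continuous
multiplicative automorphism of $L_1|_{P_1}$ which preserves each fibre, that
is, from a cocycle. In case (1), use $\varphi\times\mathrm{id}_\bbT$.

In case (2), let $\Sigma^+$ be the coordinate system of $\A_1$. Every element
of the twist of $\C_1$ has the form $\ell m^*$ with $\ell,m\in\Sigma^+$. Put
\[ \tilde\gamma(\ell m^*)=\gamma(\ell)\gamma(m)^*. \]
Suppose $\ell m^*=\ell'm'^*$, and write $\ell^*\ell'=m^*m'=nn'^*$ with
$n,n'\in\Sigma^+$. Then $\ell n=\ell'n'$ and $mn=m'n'$, so
\[ \gamma(\ell)\gamma(m)^*=\gamma(\ell n)\gamma(mn)^*
=\gamma(\ell'n')\gamma(m'n')^*=\gamma(\ell')\gamma(m')^*. \]
Thus $\tilde\gamma$ is well defined.

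If $\ell m^*$ and $\ell'm'^*$ are composable, write $m^*\ell'=nn'^*$ with
$n,n'\in\Sigma^+$. Their product is $(\ell n)(m'n')^*$. Since $mn=\ell'n'$, we
have $\gamma(m)^*\gamma(\ell')=\gamma(n)\gamma(n')^*$, and it follows that
$\tilde\gamma$ is multiplicative. It is $\bbT$-equivariant and covers
$\varphi$. Near each point, the twist has a continuous section $vw^*$, where
$v$ and $w$ are continuous sections of $\Sigma^+$ over open bisections. The
map $\tilde\gamma$ carries it to the continuous section
$\gamma(v)\gamma(w)^*$. Hence $\tilde\gamma$ is a homeomorphism.
\end{proof}

Here is an application to semicrossed products. Let a countable group $\Gamma$
act on a compact Hausdorff space $X$. Let $\Gamma^+$ be a submonoid which
generates $\Gamma$ and has no invertible element other than the identity.
Write $C(X)\rtimes\Gamma^+$ for the closed span of
$\{fu_t:f\in C(X),\ t\in\Gamma^+\}$ in the reduced crossed product. Condition
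(3) below is continuous one-sided orbit equivalence \cite{QH}, a variant of
the notion studied by Li~\cite{Li}. For $\Gamma^+=\bbZ_+$, the algebraic
isomorphism problem was solved by Davidson and Katsoulis~\cite{DK}, without
any freeness assumption.

\begin{corollary}\label{semicrossed}
Given two such systems, suppose both actions are topologically free and have
amenable stabilizers. The following are equivalent.
\begin{enumerate}
\item $C(X_1)\rtimes\Gamma_1^+$ and $C(X_2)\rtimes\Gamma_2^+$ are isomorphic
as algebras.
\item They are completely isometrically isomorphic.
\item There are a homeomorphism $\sigma:X_1\to X_2$ and continuous maps
$m_1:\Gamma_1^+\times X_1\to\Gamma_2^+$ and
$m_2:\Gamma_2^+\times X_2\to\Gamma_1^+$ such that
\[ \sigma(tx)=m_1(t,x)\sigma(x)\qquad\text{and}\qquad
\sigma^{-1}(t'x')=m_2(t',x')\sigma^{-1}(x'). \]
\end{enumerate}
\end{corollary}

\begin{proof}
The algebras are regular and triangular, with closed supports
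$P_k=\Gamma_k^+\times X_k$. The free points form a dense $G_\delta$ by Baire's
theorem, so the algebras are admissible. If (1) holds, the first coordinates
of $\varphi$ and $\varphi^{-1}$ in Theorem~\ref{main} give (3). Condition (3)
says that $\sigma$ identifies $P_1$ and $P_2$ as sets of germs. It therefore
gives an isomorphism of the transformation groupoids carrying $P_1$ onto
$P_2$, and (2) follows. Clearly (2) implies (1).
\end{proof}

The next example answers \cite[Question~9.1]{DP} in the negative.

\begin{example}\label{tori}
Fix $a,b\in\bbR$ with $1,a,b$ rationally independent. For $t\in\bbR$, let
$\B_t$ be the noncommutative $3$-torus generated by unitaries $u,v,w$ with
\[ uw=e^{2\pi ia}wu,\qquad vw=e^{2\pi ib}wv,\qquad vu=e^{2\pi it}uv. \]
It is a twisted crossed product of $\D=C^*(w)\cong C(\bbT)$ by a free,
minimal, uniquely ergodic action of $\bbZ^2$. So $(\B_t,\D)$ is a
\cstar-diagonal, and $\B_t$ is simple and nuclear with a unique trace. Let
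\[ \A_t=\begin{pmatrix}\D&\D+\D u+\D v\\0&\D\end{pmatrix}
\subseteq M_2(\B_t). \]
Fourier coefficients are contractive, so
\[ \max_j\norm{d_j}\le\norm{d_0+d_1u+d_2v}\le3\max_j\norm{d_j}. \]
Thus $\A_t$ is a norm-closed triangular subalgebra of the \cstar-diagonal
$(M_2(\B_t),\D\oplus\D)$. It generates $M_2(\B_t)$, which is therefore its
\cstar-envelope \cite[Theorem~4.22]{DP}. The multiplication in $\A_t$ uses
only the first two commutation relations. Hence all the algebras $\A_t$ are
boundedly isomorphic, by maps which preserve the diagonal.

By a theorem of Elliott~\cite{Elliott}, the range of the trace on $K_0(\B_t)$
is $\Lambda_t=\bbZ+a\bbZ+b\bbZ+t\bbZ$. If $\B_t$ and $\B_{t'}$ are stably
isomorphic, then $\Lambda_{t'}=\lambda\Lambda_t$ for some $\lambda>0$. Since
$1\in\Lambda_{t'}$, we have $\lambda^{-1}\in\Lambda_t$. So $t'$ lies in the
countable field $\bbQ(a,b,t)$. The envelopes therefore fall into continuum
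many stable isomorphism classes. By \cite[Theorem~2.16]{Pitts}, algebras
$\A_t$ from different classes are not isometrically isomorphic.
\end{example}

Our last result shows that the same phenomenon occurs for every pair of
twists. Let $\K$ be the compact operators on $\ell^2(\bbN)$, with diagonal
$c_0$, and let $R=\bbN\times\bbN$ be the corresponding discrete groupoid.

\begin{theorem}\label{converse}
For $k=1,2$, let $(\C_k,\D_k)$ be a separable \cstar-diagonal with groupoid
$G_k$. The following are equivalent.
\begin{enumerate}
\item There are triangular subalgebras $\A_k$ of
$(\C_k\otimes\K,\D_k\otimes c_0)$ which generate $\C_k\otimes\K$ and are
isomorphic as algebras.
\item The topological groupoids $G_1\times R$ and $G_2\times R$ are
isomorphic.
\end{enumerate}
When these hold, the algebras in \textup{(1)} can be chosen with a
diagonal-preserving isomorphism $\theta$ such that $\norm{\theta}\le3$ and
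$\norm{\theta^{-1}}\le3$.
\end{theorem}

\begin{proof}
Suppose (1) holds, and adjoin identities to all the algebras. This gives
unital \cstar-diagonals whose groupoids are obtained from $G_k\times R$ by
adding one unit $\infty$. The isomorphism extends to the unitizations and
matches the two characters $\epsilon_\infty$. Corollary~\ref{groupoid} gives
an isomorphism of groupoids which fixes $\infty$, and (2) follows.

Suppose (2) holds. Identify both groupoids with a single groupoid $H$, with
unit space $Z$. Then $\C_k\otimes\K=C^*_r(H,M_k)$ for two Fell line bundles
$M_1$ and $M_2$ over $H$. Since $R\times R\cong R$, it suffices to construct
the algebras in $C^*_r(H,M_k)\otimes\K$, whose groupoid is $H\times R$.

Cover $H$ by open bisections $B_4,B_5,\dots$, over each of which both $M_1$
and $M_2$ have a continuous unit section. Put $B_3=Z$, and define an open
subset of $H\times R$ by
\[ P=\bigcup_{j\ge1}Z\times\{(j,j)\}\ \cup\
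\bigcup_{j\ge3}Z\times\{(1,j)\}\ \cup\
\bigcup_{j\ge3}B_j\times\{(2,j)\}. \]
No two non-units of $P$ are composable. So $P$ is a semigroupoid, and
$P\cap P^{-1}$ is the unit space. The groupoid generated by $P$ contains
$Z\times R$, and hence is all of $H\times R$. Thus the closure $\A_k$ of
$C_c(P,M_k)$ is a triangular algebra which generates $C^*_r(H,M_k)\otimes\K$.

The chosen sections identify the two bundles over $P$, unitarily on each
fibre; over the unit space we use the canonical identification. This
identification is multiplicative, because every product in $P$ has a unit as
one of its factors. It gives an algebra isomorphism
$\theta:C_c(P,M_1)\to C_c(P,M_2)$ which preserves the diagonal.

Write $a\in C_c(P,M_k)$ as $a=E(a)+a_1+a_2$, where $a_n$ is the off-diagonal
part of row $n$. Each of the three terms has norm at most $\norm{a}$. Every
entry of the row $a_n$ is supported in a bisection, so $a_na_n^*$ lies in the
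diagonal and
\[ \norm{a_n}^2=\sup_x\sum_{r(g)=x}\norm{a_n(g)}^2 . \]
Hence $\theta$ preserves the norm of each of the three terms. It follows that
$\theta$ and $\theta^{-1}$ have norm at most $3$, so $\theta$ extends to the
required isomorphism of $\A_1$ onto $\A_2$.
\end{proof}

\end{document}
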